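# Practical power flow solutions on arbitrary networks: an exact criterion and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolognani and Zampieri asked when a distribution network has a practical power flow solution. For meshed lossy networks, the known conditions are only sufficient. We give a necessary and sufficient criterion for every topology and size, under an explicit restriction on impedance angles, power factors and generation. For example, if all lines have $1/4\le X/R\le4$ and all buses consume power, at most one solution has its voltage magnitudes within ±5% of nominal. A truncated Z-bus iteration finds it from any starting point whenever it exists. No assumption is made on voltage angles. We also prove that the problem becomes NP-hard if either the bound on generation or the voltage limits are removed, and that solvability of the bare power flow equations is complete for the existential theory of the reals.

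## 1. The problem and previous work

A network is a connected graph whose lines $e=\{i,j\}$ have impedances $z_e\ne0$ and admittances $y_e=1/z_e$. Put $(Yv)_i=\sum_{j\sim i}y_{ij}(v_i-v_j)$. One or more *sources* have prescribed complex voltages. Every other bus has a prescribed demand $d_i=P_i+\mathrm iQ_i$ and satisfies

$$v_i\,\overline{(Yv)_i}=-d_i. \tag{PF}$$

With one source, the slack bus, this is the model of [1]. Given limits $0<m<M$, a solution is **practical** if $m\le|v_i|\le M$ at every bus.

**Sufficient conditions.** Take one slack bus at voltage 1. Let $Z$ be the inverse of $Y$ restricted to the other buses, and put

$$\xi=\max_i\sum_j|Z_{ij}d_j|,\qquad \eta=\max_i\Big|\sum_jZ_{ij}\bar d_j\Big|.$$

The existence condition of [1] was improved to $4\xi<1$ by Wang, Bernstein, Le Boudec and Paolone [2], and to $\sqrt\xi+\sqrt\eta\le1$ by Dvijotham, Nguyen and Turitsyn [3]. Cui and Sun [4] gave a condition that dominates these. All four require $\xi-\eta\le1$, and none says anything when it fails.

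**Exact results.** Chiang and Baran [5] studied existence and uniqueness on radial networks. Dvijotham, Mallada and Simpson-Porco [6] treated radial networks with uniform $X/R$. They showed that solvability is then a convex problem and that one solution has the highest voltage at every bus. They left meshed networks open. Direct-current networks are characterized in [7]. Dvijotham, Chertkov and Low [8] decide solvability inside a convex domain computed for each network, but that domain need not contain all practical voltages. Nguyen and Turitsyn [9] found multiple acceptable solutions under reverse power flow.

**Hardness.** Bienstock and Verma [10] and Lehmann, Grastien and Van Hentenryck [11] proved NP-hardness for a different problem. They fix all voltage magnitudes, leave some injections free, and impose angle limits. I know of no earlier hardness result for the square system (PF).

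## 2. Results

Fix an angle $\varphi$ and $\alpha,\beta\in[0,\pi/2)$. Assume $|\arg z_e-\varphi|\le\alpha$ for every line. Write

$$d_i=\ell_i-g_i,\qquad\text{where } \ell_i=0\ \text{ or }\ |\arg\ell_i-\varphi|\le\beta .$$

Here $\ell$ is the load, and the arbitrary complex vector $g$ represents generation.

Let $c_e=\operatorname{Re}(e^{\mathrm i\varphi}y_e)>0$. For vectors $x$ vanishing at the sources, define

$$\|x\|^2=\sum_{e=\{i,j\}}c_e|x_i-x_j|^2,\qquad \sigma(\mu)=\max_{x\ne0}\frac{\sum_i|\mu_i||x_i|^2}{\|x\|^2}.$$

Thus $\sigma(\mu)$ is the largest eigenvalue of $C^{-1}\operatorname{diag}|\mu|$, where $C$ is the grounded Laplacian with weights $c_e$. Since $C^{-1}$ has nonnegative entries, $\sigma(g)\le\max_i(C^{-1}|g|)_i$. This bound is the largest voltage rise that currents $|g_i|$ would cause in the resistive network with conductances $c_e$.

Set

$$U=\frac M{\cos\alpha},\qquad D=U^2-m^2,\qquad H=\frac D{U^2-mM},$$

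$$K=\frac{D+(H^2+\cos\beta)\,\sigma(g)}{m^2\cos\beta},\qquad \kappa=\frac{\sigma(d)}{m^2}.$$

The number $K$ does not depend on the size of the loads. Without generation, $K<1$ is equivalent to

$$\frac mM>\frac1{\sqrt2\,\cos\alpha\,\cos(\beta/2)}. \tag{1}$$

Finally, let $T(v)$ be the vector with the prescribed source voltages that solves the linear system

$$(Y\,T(v))_i=-\bar d_i\,f(v_i),\qquad f(w)=\frac{w}{\max(|w|^2,m^2)},$$

at the other buses. This is the Z-bus iteration, with loads switched to constant impedance below voltage $m$. The switch is a familiar device in software such as OpenDSS.

**Theorem 1 (exact criterion).** *Suppose $K<1$. On any network:*

1. *There is at most one practical solution, and the Jacobian of (PF) is nonsingular there.*
2. *If $\kappa>K$, there is no practical solution.*
3. *If $\kappa<1$, and in particular if $\kappa\le K$, then $T$ is a global contraction with ratio $\kappa$. A practical solution exists **if and only if** the fixed point $v^*$ of $T$ satisfies $m\le|v_i^*|\le M$ for all $i$. In that case it is $v^*$.*
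4. *With one slack bus, the linear approximation $\hat v=v_0\mathbf 1-Z\bar d/\bar v_0$ of [1] satisfies $\|v-\hat v\|\le\kappa\|v-v_0\mathbf 1\|$ at the practical solution $v$.*

The choice $\varphi=\beta=45^\circ$ covers all loads with $P,Q\ge0$. It gives the following per-unit values, with $K$ rounded up.

| Voltage limits | Range of $X/R$ | $K$ when $g=0$ | $K<1$ whenever |
|---|---|---|---|
| ±5% | $[1/4,\,4]$ | 0.94 | $\sigma(g)\le0.019$ |
| ±5% | $[1/3,\,3]$ | 0.75 | $\sigma(g)\le0.071$ |
| ±5% | $[1/2,\,2]$ | 0.51 | $\sigma(g)\le0.116$ |
| ±10% | $[1/2,\,2]$ | 0.94 | $\sigma(g)\le0.012$ |

The next theorems show that neither the bound on generation nor the voltage limits can be dropped. In all three there is one slack bus at voltage 1, and all data lie in $\mathbb Q(\mathrm i)$. Fix any two nonzero numbers $z',z''\in\mathbb Q(\mathrm i)$ in the closed first quadrant with different arguments. The arguments may be arbitrarily close.

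**Theorem 2 (unrestricted generation).** *Fix $\varepsilon,\lambda\in(0,1)$. Consider trees of depth three whose impedances are positive multiples of $z'$ or $z''$. It is NP-hard to distinguish the following two cases:*

- *(PF) has a solution with $|v_i-1|\le\varepsilon$ at every bus.*
- *(PF) has no solution at all, even when the demands are multiplied by any factor $t\ge\lambda$.*

So, unless P = NP, no polynomial-time sufficient condition for solvability comes within a constant load factor of recognizing all practical cases, even on radial networks.

**Theorem 3 (no voltage limits).** *Solvability of (PF) is strongly NP-hard even when every impedance is a positive multiple of $z'$ and every demand is a positive multiple of $z''$. Some solvable networks of this kind have no solution whose voltage magnitudes dominate those of all other solutions.*

These networks have uniform $X/R$, so Theorem 3 answers the open problem of [6] negatively.

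**Theorem 4 (exact complexity).** *Solvability of (PF) is $\exists\mathbb R$-complete, even when every impedance equals $z'$ or $z''$.*

That is, the problem is polynomial-time equivalent to deciding whether an arbitrary system of polynomial equations has a real solution.

Throughout we use the invariance of (PF) under

$$(z,d)\mapsto(cz,\ d/\bar c),\qquad c\in\mathbb C\setminus\{0\}. \tag{2}$$

## 3. Proof of Theorem 1

The main step is to show that the existence of a practical solution forces $\kappa\le K$. The method follows the Caccioppoli and ground-state arguments of elliptic theory, in which the existence of a solution implies a Hardy inequality. Here the coefficients are complex and the phases are uncontrolled.

By (2), assume $\varphi=0$. Then $y_e=c_e(1+\mathrm i\tau_e)$ with $|\tau_e|\le\tan\alpha$.

**Lemma 5.** *Let $u$ be any complex vector. Put $R_i=|u_i|$ and $d_i(u)=-u_i\overline{(Yu)_i}$. For every real vector $\psi$,*

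$$\sum_i\psi_i^2\operatorname{Re}d_i(u)\le\sum_{e=\{i,j\}}c_e\left[\frac{R_iR_j}{\cos^2\alpha}(\psi_i-\psi_j)^2-(R_i\psi_i-R_j\psi_j)^2\right].$$

*Proof.* A line with admittance $y=c(1+\mathrm i\tau)$ contributes

$$\operatorname{Re}\big[(\bar y\psi_i^2+y\psi_j^2)\,u_i\bar u_j\big]-c\,(R_i^2\psi_i^2+R_j^2\psi_j^2)$$

to the left side. Since $(\psi_i+\psi_j)^2\le2(\psi_i^2+\psi_j^2)$,

$$\begin{aligned}
|\bar y\psi_i^2+y\psi_j^2|&=c\sqrt{(\psi_i^2+\psi_j^2)^2+\tau^2(\psi_i^2-\psi_j^2)^2}\\
&\le c\big[\psi_i^2+\psi_j^2+\tau^2(\psi_i-\psi_j)^2\big]\\
&=c\big[2\psi_i\psi_j+(1+\tau^2)(\psi_i-\psi_j)^2\big].
\end{aligned}$$

The contribution is therefore at most

$$c(1+\tau^2)R_iR_j(\psi_i-\psi_j)^2-c(R_i\psi_i-R_j\psi_j)^2 .$$

Use $1+\tau^2\le1/\cos^2\alpha$ and sum over the lines. ∎

**Lemma 6.** *If a practical solution exists, then $\kappa\le K$.*

*Proof.* Let $v$ be practical and put $R_i=|v_i|$. Let $x$ be real and vanish at the sources. Real vectors suffice in the definition of $\sigma$. Put

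$$h_i=U^2-mR_i\in[D/H,\,D],\qquad \psi_i=x_i/h_i .$$

On a line $\{i,j\}$, write $p=\psi_i-\psi_j$ and $q=R_i\psi_i-R_j\psi_j$. Then $U^2p-mq=x_i-x_j$. The bracket in Lemma 5 is at most $U^2p^2-q^2$, and

$$D\,(U^2p^2-q^2)=(U^2p-mq)^2-U^2(q-mp)^2\le(x_i-x_j)^2 .$$

Multiplying Lemma 5 by $D^2$ therefore gives

$$\sum_i(D/h_i)^2\,x_i^2\operatorname{Re}d_i\le D\|x\|^2 .$$

Now $1\le D/h_i\le H$ and $\operatorname{Re}d_i\ge|\ell_i|\cos\beta-|g_i|$. Hence

$$\sigma(\ell)\cos\beta\le D+H^2\sigma(g).$$

Since $\sigma(d)\le\sigma(\ell)+\sigma(g)$, the lemma follows. ∎

**Lemma 7.** *For $v,w$ with the prescribed source voltages, $\|T(v)-T(w)\|\le\kappa\|v-w\|$.*

*Proof.* For $x$ vanishing at the sources,

$$\operatorname{Re}\sum_i\bar x_i(Yx)_i=\|x\|^2. \tag{3}$$

So the linear system defining $T$ is nonsingular.

The function $f$ is continuous. It equals $w/m^2$ inside the circle $|w|=m$ and $1/\bar w$ outside. In both regions its real derivative has norm at most $m^{-2}$. Thus $f$ is $m^{-2}$-Lipschitz on $\mathbb C$.

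Apply (3) to $x=T(v)-T(w)$ and use Cauchy–Schwarz:

$$\|x\|^2\le m^{-2}\sum_i|d_i||x_i||v_i-w_i|\le\kappa\|x\|\|v-w\|. \qquad ∎$$

*Proof of Theorem 1.* Part 2 is Lemma 6. A vector with all $|v_i|\ge m$ solves (PF) exactly when it is fixed by $T$. Part 3 follows from Lemma 7 and Banach's theorem.

If a practical solution $v$ exists, then $\kappa\le K<1$, so $v$ is unique by part 3. A vector $x$ in the kernel of the Jacobian satisfies

$$x_i\overline{(Yv)_i}+v_i\overline{(Yx)_i}=0$$

at every non-source bus. Hence $|(Yx)_i|\le|d_i||x_i|/m^2$. By (3), $\|x\|^2\le\kappa\|x\|^2$, so $x=0$. This proves part 1.

Part 4 is Lemma 7, because $\hat v=T(v_0\mathbf 1)$. ∎

### The resulting algorithm

Compute $\kappa$ accurately enough to certify either $\kappa>K$ or $\kappa<(1+K)/2$. In the first case there is no practical solution. In the second, the iterates $v^{k+1}=T(v^k)$ satisfy

$$|v_i^k-v_i^*|\le\sqrt{(C^{-1})_{ii}}\;\frac{\kappa^k}{1-\kappa}\,\|v^1-v^0\|,$$

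since $|x_i|^2\le(C^{-1})_{ii}\|x\|^2$. Each step solves a linear system with the same matrix.

For $K$ bounded away from 1, this computes $v^*$ to accuracy $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$. Existence is then decided unless some $|v_i^*|$ lies within $2\epsilon$ of a voltage limit.

### Three complements

**The threshold.** For $\alpha=0$, condition (1) is within a factor $\sqrt2$ of the best possible. On a single line fed at voltage $M$, with load angle $\beta$, the two solutions merge at $|v|=M/(2\cos(\beta/2))$. Uniqueness fails for any smaller $m$.

**All $X/R$ ratios.** Suppose only that resistances, reactances, $P_i$ and $Q_i$ are nonnegative. *If a solution has $|v_i-1|\le0.03$ everywhere, it is the only solution with all $|v_i|\ge0.97$, and the iteration with $m=0.97$ converges to it.*

To prove this, rotate by $45^\circ$ and apply Lemma 5, with $\alpha=45^\circ$, to $u=v-0.88\cdot\mathbf 1$. We have $Yu=Yv$ and $|u_i|\le0.15$. Also $d_i(u)=(d_i/v_i)(0.12+v_i-1)$. Since $\cos(45^\circ+\arcsin0.03)>0.685$,

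$$\operatorname{Re}d_i(u)\ge\frac{0.12\cdot0.685-0.03}{1.03}\,|d_i|\ge0.0506\,|d_i| .$$

Hence $\sigma(d)\le2(0.15)^2/0.0506$, so $\kappa<0.95$ and Lemma 7 applies.

**Separation from earlier conditions.** For every $\alpha>0$, the conditions quoted from [1–4] can fail by an arbitrarily large load factor, even without generation.

Connect two identical, lightly loaded buses to the slack by identical lines. Attach any unloaded network to these two buses. By symmetry it carries no current, so the practical solution persists and $\eta$ is unchanged.

The attached network can have arbitrarily large voltage gain. Between voltages $a$ and $b$, two lines with different impedance angles form a divider with output $b+t(a-b)$, where $t\notin\mathbb R$. A cascade of $k$ dividers gives $b+t^k(a-b)$ as accurately as we wish, if each stage has much larger impedances than the last. Choose $k$ with $\operatorname{Re}t^k<0$. The output then differs from $a$ by $|1-t^k||a-b|>|a-b|$.

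Repeating this with the new pair of buses makes a transfer impedance $Z_{ij}$ from a loaded bus $j$ arbitrarily large. Thus $\xi-\eta\to\infty$.

## 4. Proof of Theorem 2

By (2), assume $z'=1$ and $z''=\zeta$, where $\operatorname{Re}\zeta\ge0$ and $\operatorname{Im}\zeta\ne0$. Fix a rational $\delta\in(0,\varepsilon/2]$. Constants below depend only on $\delta,\zeta,\lambda$.

### A feeder with exactly two solutions, both nearly flat

Put $c=(1-\delta^2)/2-\delta^4>0$ and $\gamma=\tfrac12+3\delta^2$. Join a root to a bus $A$ by impedance 1, and join $A$ to a bus $B$ by impedance $\delta^4/c$. Set

$$d_B=c/\delta^2,\qquad d_A=-c/\delta^2-\gamma .$$

Let the root voltage be $V>0$, and let $a,b$ be the voltages at $A,B$. The equations become

$$a=b+\delta^2/\bar b,\qquad a(V-\bar a)=c/|b|^2-\gamma .$$

The second forces $a$ to be real, and then the first forces $b$ to be real. Eliminating $a$ gives

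$$\big((b-1)^2-\delta^2\big)\big(b^2+b+\tfrac12\big)=(V-1)\,b\,(b^2+\delta^2). \tag{4}$$

At $V=1$ there are exactly two solutions:

$$b_\pm=1\pm\delta,\qquad a_\pm=b_\pm+\delta^2/b_\pm .$$

All these voltages lie within $2\delta$ of 1. The powers drawn from the root are $P_\pm=1-a_\pm$. They are distinct, because $a_+-a_-=2\delta(1-2\delta^2)/(1-\delta^2)$.

Equation (4) is a monic quartic in $b$. At $V=1$ it has two simple real roots and two nonreal roots. So for $V$ near 1, every solution of the feeder draws $P_\pm+O(|V-1|)$.

### The reduction

As in [11], we encode SUBSET SUM by scaled branches. Let $n_1,\dots,n_N$ be positive integers with sum $W$, and let $L\in[0,W]$ be the integer target.

Join the slack to a hub by a trunk line of real impedance $\Lambda$, chosen below. Attach to the hub:

- for each $k$, a feeder with its impedances divided by $n_k$ and its demands multiplied by $n_k$;
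- one leaf with line impedance $z$ and demand $1-z$, where $z$ is a fixed positive rational multiple of $\zeta$ with $|z|\le\delta$.

Give the hub the demand $-1-LP_--(W-L)P_+$.

**Suppose a subset sums to $L$.** Put the hub at voltage 1 and the leaf at $1-z$. Put the feeders of the subset in state $-$ and the others in state $+$. The leaf branch draws power 1, the trunk carries no current, and (PF) holds. All voltages are within $\varepsilon$ of 1.

**Suppose the demands $td$ admit a solution for some $t\ge\lambda$.** Rescaling the voltages gives a solution for the demands $d$ with slack voltage $V_0=t^{-1/2}\le\lambda^{-1/2}$.

Let $v_h$ be the hub voltage and $V=|v_h|$. The power $S$ arriving through the trunk satisfies

$$\Lambda S=V_0v_h-V^2 .$$

It also equals the total demand plus the losses $z_e|I_e|^2$ in the other lines, where $I_e$ is the line current. Hence $\operatorname{Re}S\ge-C_1W$ for a constant $C_1$. It follows that $V\le V_0+\sqrt{C_1W\Lambda}$. With $\tau=\sqrt{W/\Lambda}$, which will be small,

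$$|\operatorname{Im}S|\le V_0V/\Lambda=O(\tau).$$

Let $J$ be the squared magnitude of the leaf current. The leaf branch draws $1+z(J-1)$. The feeders draw real power, since their impedances and demands are real. Therefore $\operatorname{Im}S=(J-1)\operatorname{Im}z$, and $J=1+O(\tau)$. Ohm's law on the leaf line gives

$$V^2=\frac{|1-z|^2}J+2\operatorname{Re}\big(z(1-\bar z)\big)+|z|^2J=1+O(\tau).$$

Consequently $|S|\le V(V_0+V)/\Lambda=O(\tau)$.

After a common phase rotation, the feeder analysis shows that feeder $k$ draws $n_k(P_\pm+O(\tau))$. Let $F$ be the set of feeders in state $-$. Power balance at the hub gives

$$\Big(\sum_{k\in F}n_k-L\Big)(P_--P_+)=O(W\tau).$$

Take $\Lambda=C_2W^3$ with $C_2$ a large integer constant, so that $W\tau=C_2^{-1/2}$. The integer in parentheses must then be zero. All data have polynomial bit length. ∎

## 5. Proof of Theorem 3

By (2), take the impedances real and positive. The demands are then positive multiples of some $\omega\in\mathbb Q(\mathrm i)$ with $\operatorname{Re}\omega\ge0$, $\operatorname{Im}\omega\ne0$ and $|\omega|<1$. Put

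$$t=\frac1{1+\bar\omega},\qquad t'=1-\bar t,\qquad d_*=tt'=\frac{\omega}{|1+\omega|^2},\qquad \Delta=t-t'=\frac{1-|\omega|^2}{|1+\omega|^2}.$$

Then $t\notin\mathbb R$, $|t'|<|t|$ and $\Delta>0$.

### One bus

For $\mu>0$, consider the equation

$$v(\bar w-\bar v)=\mu d_* . \tag{5}$$

It has no solution for $w=0$. Otherwise put $p=\mu d_*/|w|^2$. The solutions are

$$v=w\Big(\tfrac12\pm\sqrt{\tfrac14-\operatorname{Re}p-(\operatorname{Im}p)^2}+\mathrm i\operatorname{Im}p\Big),$$

provided the radicand is nonnegative.

So there is a *threshold* $\theta$, proportional to $\sqrt\mu$. For $|w|<\theta$ there is no solution. For $|w|>\theta$ there are exactly two, and they depend continuously on $w$. Rational values of $\mu$ give a dense set of thresholds. When $\mu=|w|^2$, the two solutions are $wt$ and $wt'$. Every solution has $|v|\le|w|$, because $\operatorname{Re}d_*\ge0$.

### An ideal circuit

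We reduce from the NP-complete problem of 2-colouring a 3-uniform hypergraph with no monochromatic triple [12].

In the ideal circuit, each non-slack bus $i$ satisfies (5) with its own $\mu_i$. Its input $w_i=\sum_j\pi_{ij}v_j$ is a convex combination of the voltages of earlier buses, called its *parents*.

*Constants.* Since $t\notin\mathbb R$, we can fix $r$ so that 0 is interior to the convex hull of $1,t,\dots,t^r$. Build a chain $b_0,\dots,b_r$ starting at the slack $b_0$. Bus $b_k$ has parent $b_{k-1}$ and $\mu=|t|^{2k-2}$.

Give each $b_k$, $k\ge1$, a guard bus whose only parent is $b_k$. Choose its threshold strictly between $|t|^{k-1}|t'|$ and $|t|^k$. By induction, the guards force $v_{b_k}=t^k$.

*Vertices.* Each vertex gets a bus with the slack as parent and $\mu=1$. Its voltage is $t$ or $t'$, and this is its colour.

*Triples.* Fix a small rational $s>0$. For each triple and each $j\in\{0,3\}$, add a test bus. It gives weight $s/3$ to each of the three vertex buses. It gives rational weights $\pi_k\ge0$ to the constants, with

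$$\sum_k\pi_k=1-s,\qquad\sum_k\pi_kt^k=-s\,(t'+j\Delta/3).$$

Such weights exist for small $s$, by the choice of $r$.

If $n$ of the three vertices have colour $t$, the input is $s\Delta(n-j)/3$. Choose the threshold in $(0,s\Delta/3)$. The test bus is then solvable exactly when $n\ne j$.

Thus the ideal circuit is solvable exactly when a proper colouring exists.

### Robustness

Replace each input $w_i$ by $w_i+e_i$. There is $e_*>0$, depending only on the fixed constants, such that the following hold when all $|e_i|\le e_*$.

**(a)** In every solution, each vertex voltage is near $t$ or $t'$, and the resulting colouring is proper.

**(b)** Every proper colouring gives a solution $v(e)$ that is continuous in $e$, is close to an ideal solution, and has all $|v_i|\le2$.

To see this, proceed from parents to children. The error in a convex combination is at most the largest error among its terms. The two branches of (5) are continuous. Every comparison with a threshold is strict, so it survives small errors. Finally, the depth is at most $r+1$, and the ideal inputs and thresholds lie in a finite set independent of the hypergraph. So one $e_*$ works for all instances.

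### The network

Let $N$ be the number of buses, and choose an integer $1/\nu\ge\max(1,4N/e_*)$ of size $O(N)$. Assign level $k$ to $b_k$, level 1 to the vertex buses, and level $r+1$ to the guards and tests.

Join a bus $i$ of level $k_i$ to each parent $j$ by the admittance $\nu^{k_i}\pi_{ij}$, omitting zero weights. Give it the demand $\nu^{k_i}\mu_id_*$. Then (PF) is exactly the perturbed circuit with

$$e_i=E_i(v):=\sum_{l\text{ child of }i}\nu^{k_l-k_i}\pi_{li}(v_l-v_i).$$

If all $|v_i|\le2$, then $|E_i(v)|\le4\nu N\le e_*$.

Every solution of (PF) has $|v_i|\le1$. Indeed, at a non-slack bus of maximal modulus,

$$0\le\operatorname{Re}d_i=\sum_{j\sim i}y_{ij}\big(\operatorname{Re}v_i\bar v_j-|v_i|^2\big).$$

This forces all neighbours to have the same voltage, so by connectivity the maximum is attained at the slack. By (a), every solution therefore yields a proper colouring.

Conversely, take a proper colouring. By (b), the map $e\mapsto E(v(e))$ sends the polydisc $\{|e_i|\le e_*\}$ continuously into itself. Brouwer's theorem gives a fixed point, and hence a solution of (PF).

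The levels are bounded, so all numerators and denominators are polynomial in $N$. This proves strong NP-hardness.

For the last assertion, take a single triple. Each vertex has voltage near $t$ in some solution, but no solution has all three near $t$. Since $|t'|<|t|$, no solution dominates the others. ∎

## 6. Proof of Theorem 4

Membership in $\exists\mathbb R$ is immediate. For hardness we use Schaefer's theorem [13] that the following problem is $\exists\mathbb R$-complete: given a graph, can its vertices be placed in the plane, coincidences allowed, so that every edge has length 1?

Orient the edges and choose a basis of fundamental cycles. A placement exists exactly when there are complex numbers $u_e$ with

$$|u_e|=1\ \text{ for every edge},\qquad\sum_{e\in\Gamma}\pm u_e=0\ \text{ for every basic cycle }\Gamma, \tag{6}$$

where the signs record the orientations.

By (2), and exchanging $z',z''$ if needed, assume the impedances are 1 and $\zeta$, with $q=\operatorname{Im}\zeta>0$. A line of impedance $\zeta$ from the slack delivers the power $S(v)=v(1-\bar v)/\bar\zeta$ to a bus at voltage $v$. Completing the square gives

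$$\operatorname{Im}S(v)=\operatorname{Im}S(v_*)-\frac q{|\zeta|^2}|v-v_*|^2,\qquad v_*=\frac{\mathrm i\bar\zeta}{2q}. \tag{7}$$

Put $\rho=|v_*|$, so that $\rho^2$ is rational. Build the following network, in which a *tie* is a line of impedance $\zeta$.

1. For each edge $e$, take buses $e^+,e^-$ joined by impedance 1. Each has demand $-2\rho^2$.
2. For each basic cycle of length $k$, take a complete graph on $k$ new buses with unit impedances. Each has demand $-k\rho^2$. Tie these buses one-to-one to the buses $e^\pm$ specified by that cycle's terms in (6).
3. Add a hub with demand $S(v_*)$. Tie it to one bus $e^+$ in each connected component built so far.
4. Join the hub to the slack by impedance $\zeta$.

Suppose (PF) holds, with hub voltage $v_h$. Sum the equations and take imaginary parts. The unit lines and the real demands contribute nothing, so

$$\operatorname{Im}S(v_h)=\operatorname{Im}S(v_*)+q\sum_{\text{ties}}|I|^2 .$$

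By (7), $v_h=v_*$ and every tie has zero current. So the two ends of each tie have equal voltages, and the ties drop out of the bus equations.

The equations of a pair now read

$$v_{e^+}(\bar v_{e^+}-\bar v_{e^-})=2\rho^2=v_{e^-}(\bar v_{e^-}-\bar v_{e^+}).$$

They hold exactly when $v_{e^-}=-v_{e^+}$ and $|v_{e^+}|=\rho$. Through the ties, every cycle bus also has modulus $\rho$.

Let $\Sigma$ be the sum of the voltages in one complete graph. Its equations read $v_j(\bar\Sigma-k\bar v_j)=-k\rho^2$. Given $|v_j|=\rho$, they hold exactly when $\Sigma=0$. Hence $u_e=v_{e^+}/\rho$ solves (6).

Conversely, take a solution of (6). Set $v_{e^\pm}=\pm\rho u_e$, and copy these values along the ties to the cycle buses. Rotate each component so that its bus tied to the hub has voltage $v_*$, and set $v_h=v_*$. All the equations hold. ∎

In this construction every non-slack voltage has modulus $\rho=1/(2\sin\arg\zeta)$. Taking $\arg\zeta$ close to $30^\circ$ shows that the existence of a *practical* solution is also $\exists\mathbb R$-complete, for any fixed rational limits $m<1<M$.

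## 7. Scope

The model is balanced and has no shunts or voltage-controlled buses. The constant in (1) is not claimed to be optimal, and the level of generation at which hardness begins is not determined. The hardness theorems concern the existence of solutions and impose no dynamic stability requirement.
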